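\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,geometry,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathbf T}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Gauge-Invariant Uniqueness and\\ Nuclearity for Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

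\begin{document}
\maketitle

\begin{abstract}
Let $(G,P)$ be a countable weakly quasi-lattice ordered group. We prove that the gauge-invariant uniqueness theorem holds for all finitely aligned $P$-graphs if and only if the reduced semigroup algebra $C^*_\lambda(P)$ is nuclear. This replaces Huben's sufficient condition, a reduction to an amenable group, by a necessary and sufficient one, and it yields Huben's conjecture on the normality of gauge coactions. We also construct a weakly quasi-lattice ordered group that is amenable in the sense of Nica but whose semigroup algebra is not nuclear. Thus Nica amenability does not imply gauge-invariant uniqueness.
\end{abstract}

\tableofcontents

\section{Introduction}

A gauge-invariant uniqueness theorem lets one recognize a universal $C^*$-algebra from a concrete family of operators. For a higher-rank graph, it says that a Cuntz-Krieger family is universal as soon as its members are nonzero and the algebra they generate respects the grading by $\Z^k$ \cite{KP}.

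Brownlowe, Sims and Vittadello \cite{BSV} studied graphs graded by the positive cone $P$ of a quasi-lattice ordered group $G$, and found a co-universal algebra for each such graph. Whether this algebra is also universal depends on $(G,P)$. Working with weakly quasi-lattice ordered groups, Huben proved that it is universal when $(G,P)$ reduces to an amenable group, and that it need not be when $G$ is totally ordered and nonamenable \cite[Theorem 4.32 and Lemma 4.24]{Hub}. Huben, Kaliszewski, Larsen and Quigg \cite{HKLQ} later obtained a uniqueness theorem over every such group by assuming that the gauge coaction is maximal. Sufficient conditions for amenability of the associated groupoids appear in \cite{RW,Jones}.

In Sections 3 and 4 we determine exactly which ordered groups have a uniqueness theorem with no extra assumption on the coaction.

\begin{restatable*}{theorem}{maintheorem}\label{main}
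Let $(G,P)$ be a countable weakly quasi-lattice ordered group. The following are equivalent:
\begin{enumerate}
\item $C^*_\lambda(P)$ is nuclear.
\item Up to canonical isomorphism, every finitely aligned $P$-graph $\Lambda$ has exactly one tight, $\Lambda$-faithful representation with a gauge coaction.
\item Every gauge coaction on a representation of a finitely aligned $P$-graph is normal.
\item The left-regular representation of every finitely aligned $P$-graph is universal.
\item Every representation of a finitely aligned $P$-graph generates a nuclear $C^*$-algebra.
\end{enumerate}
\end{restatable*}

A reduction to an amenable group implies these conditions (Corollary \ref{reductions}). This recovers Huben's theorem and proves \cite[Conjecture 4.42]{Hub}. A recent example of Dor-On and Li \cite{DL} satisfies the conditions and has no such reduction (Example \ref{strict}).

The hard part of the theorem is that uniqueness implies nuclearity. Condition (4) for the single graph $\Lambda=P$ is amenability of $(G,P)$ in the sense of Nica \cite{Nica}. For exact $G$, this implies nuclearity by a theorem of Buss, Ferraro and Sehnem \cite{BFS}. Whether it does so in general is a question going back to Laca and Raeburn \cite{LR}, and recorded as open for weak quasi-lattice orders in \cite{aHNSY}; see also \cite{DL}. In Section 5 we show that for weak quasi-lattice orders it does not.

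\begin{restatable*}{theorem}{secondtheorem}\label{second}
There is a countable weakly quasi-lattice ordered group $(G,P)$ that is Nica amenable and for which $C^*_\lambda(P)$ is not nuclear. In particular, gauge-invariant uniqueness fails for some finitely aligned $P$-graph.
\end{restatable*}

So a proof of Theorem \ref{main} has to use graphs other than $P$ itself. We build them from a branching random walk on the spectrum of $P$.

Both theorems compare weak containment with amenability. For groupoids these properties differ, as shown by Willett \cite{Willett}. For coarse groupoids they agree, as shown recently by Fu, Li and Zhang \cite{FLZ}; see also \cite{DT}. Our proof of Theorem \ref{main} shares with \cite{FLZ} the aim of finding a gap between two norms of an adjacency operator, but we do not use their results.

\section{Background}

\subsection{Ordered Groups and Their Ideals}

Throughout, $G$ is a countable group and $P$ is a submonoid with $P\cap P\inv=\{1\}$. We write $g\le h$ when $g\inv h\in P$. We assume that $(G,P)$ is \emph{weakly quasi-lattice ordered} (WQLO): any $p,q\in P$ with a common upper bound have a least one, $p\vee q$. By left invariance, the same holds for two elements of $G$ that have both a common lower bound and a common upper bound.

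An \emph{ideal} is a nonempty subset of $G$ that is closed downward and directed upward. The ideals $gP\inv$ are called \emph{principal}. The ideals form a Borel subset of $\{0,1\}^G$ on which $G$ acts by left translation, and we write $g\nu$ for the translate of a measure $\nu$.

Let $\Omega$ be the set of ideals containing $1$. The map $x\mapsto x\cap P$ identifies $\Omega$ with a closed subset of $\{0,1\}^P$, and we give $\Omega$ this compact topology. For $p\in P$, the map $x\mapsto px$ is a homeomorphism of $\Omega$ onto the clopen set $p\Omega=\{x:p\in x\}$. The indicator functions of these sets span a dense subalgebra of $C(\Omega)$.

\subsection{$P$-graphs and Their Representations}

We use the terminology of \cite{Hub}. A \emph{$P$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to P$ such that, whenever $1\le p\le d(\alpha)$, there is a unique factorization $\alpha=\beta\tau$ with $d(\beta)=p$. Morphisms are called paths, $\Lambda^0$ is the set of objects (vertices), and $r,s$ are the range and source maps.

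We write $\beta\le\alpha$ when $\alpha\in\beta\Lambda$. The set $MCE(\alpha,\beta)$ consists of the common extensions of $\alpha$ and $\beta$ of degree $d(\alpha)\vee d(\beta)$. If these sets are all finite, then $\Lambda$ is \emph{finitely aligned}.

\begin{definition}
A \emph{representation} of a finitely aligned $P$-graph is a family $(t_\alpha)_{\alpha\in\Lambda}$ in a $C^*$-algebra such that the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections, $t_\alpha t_\beta=t_{\alpha\beta}$ when $s(\alpha)=r(\beta)$, and
\[
t_\alpha^*t_\alpha=t_{s(\alpha)},\qquad
t_\alpha t_\alpha^*t_\beta t_\beta^*=\sum_{\tau\in MCE(\alpha,\beta)}t_\tau t_\tau^* .
\]
It generates the $C^*$-algebra $C^*(t)$, which is the closed span of the $t_\alpha t_\beta^*$.
\begin{itemize}
\item $t$ is \emph{$\Lambda$-faithful} if no $t_\alpha$ vanishes.
\item $t$ is \emph{tight} if $\prod_{\beta\in E}(t_\alpha t_\alpha^*-t_\beta t_\beta^*)=0$ for every finite exhaustive $E\subseteq\alpha\Lambda$. Here \emph{exhaustive} means that each path in $\alpha\Lambda$ has a common extension with some member of $E$.
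\item A \emph{gauge coaction} is a $*$-homomorphism $C^*(t)\to C^*(t)\otimes C^*(G)$ with $t_\alpha\mapsto t_\alpha\otimes U_{d(\alpha)}$, where $U$ is the universal representation of $G$. Such a map is automatically a coaction \cite[Proposition 2.50]{Hub}. It is \emph{normal} if its composition with $\id\otimes\lambda$ is injective, where $\lambda$ is the regular representation of $G$.
\item $t$ \emph{covers} $t'$ if $t_\alpha\mapsto t'_\alpha$ extends to a $*$-homomorphism. Two representations are \emph{canonically isomorphic} if each covers the other. A representation is \emph{universal} if it covers all others.
\end{itemize}
\end{definition}

The next result is \cite[Theorem 4.22 and Proposition 4.23]{Hub}. Its first part extends \cite[Theorem 5.3]{BSV}.

\begin{theorem}\label{known}
Let $\Lambda$ be a finitely aligned $P$-graph.
\begin{enumerate}
\item A tight, $\Lambda$-faithful representation with a normal gauge coaction is covered by every $\Lambda$-faithful representation with a gauge coaction.
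\item There is a tight representation covering all tight representations. It is $\Lambda$-faithful and has a gauge coaction.
\end{enumerate}
\end{theorem}

\begin{example}
The \emph{left-regular representation} $L$ acts on $\ell^2(\Lambda)$ by $L_\alpha e_\beta=e_{\alpha\beta}$ when $\alpha\beta$ is defined, and $L_\alpha e_\beta=0$ otherwise. For $\Lambda=P$ it generates $C^*_\lambda(P)$. The pair $(G,P)$ is \emph{Nica amenable} if this representation of $P$ is universal.
\end{example}

\begin{example}
A \emph{filter} is a nonempty subset of $\Lambda$ that is closed downward and directed upward. Let $Z(\alpha)$ be the set of filters containing $\alpha$. Prefixing by $\alpha$ is a Borel bijection $Z(s(\alpha))\to Z(\alpha)$; see \cite[Lemma 4.4]{Hub}.

Form the inductive limit of the spaces $L^2(\theta)$, over all finite Borel measures $\theta$ on the set of filters, along the isometries $f\mapsto f\sqrt{d\theta/d\theta'}$ for $\theta\ll\theta'$. We write $\sqrt\theta$ for the image of $1\in L^2(\theta)$, so that $\langle\sqrt\theta,\sqrt{\theta'}\rangle=\int\sqrt{d\theta\,d\theta'}$. Transport along the prefixing maps defines partial isometries $\kappa_\alpha$ on this Hilbert space. Since $Z(\alpha)\cap Z(\beta)$ is the disjoint union of the $Z(\tau)$ with $\tau\in MCE(\alpha,\beta)$, they form a representation, the \emph{Koopman representation}. For $\Lambda=P$, the space of filters is $\Omega$.
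\end{example}

\begin{remark}\label{quotient}
If a group acts freely on a partially ordered set by order automorphisms, there is a \emph{quotient category}. Its objects are the orbits. Its morphisms are the orbits of pairs $\pi\le\pi'$, with range the orbit of $\pi$ and source the orbit of $\pi'$. Freeness makes composition well defined.
\end{remark}

We write $\Gamma$ for the free group of rank two, $\Sigma$ for its two generators and their inverses, $\Tr$ for its Cayley tree, and $o$ for the identity vertex. For $c\in\Sigma$, let $e_c$ be the edge from $o$ to $c$. The adjacency operator of any subtree of $\Tr$ has norm at most $2\sqrt3<3.5$, by the Schur test with the function $3^{-\operatorname{dist}(o,\cdot)/2}$.

\subsection{Almost Invariant Fields}

Let $\K=\ell^2(G\times\N)$, with $G$ acting on the first coordinate by $\lambda$. A \emph{unit field} is a Borel map $\eta$ from $\Omega$ to the unit sphere of $\K$. For $p\in P$, put
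\[
\partial_p\eta(x)=\eta(px)-\lambda_p\eta(x).
\]

\begin{definition}
$(G,P)$ has \emph{almost invariant fields} if there are continuous unit fields $\eta_n$ such that $\partial_p\eta_n\to0$ uniformly on $\Omega$ for every $p\in P$.
\end{definition}

\begin{lemma}\label{nuclear fields}
If $C^*_\lambda(P)$ is nuclear, then $(G,P)$ has almost invariant fields.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.6.41]{CELY}, $C^*_\lambda(P)$ is the reduced $C^*$-algebra of the \'etale groupoid $\{(x,g):x\in\Omega,\ g\in x\}$, where $(x,g)$ has range $x$ and source $g\inv x$. An \'etale groupoid with nuclear reduced $C^*$-algebra is amenable \cite[Theorem 5.6.18]{BO}. So there are continuous, compactly supported $f_n\ge0$ on this groupoid such that, for each $p\in P$,
\[
\sum_gf_n(x,g)\to1\quad\text{and}\quad\sum_g|f_n(px,pg)-f_n(x,g)|\to0
\]
uniformly in $x$. Normalize the fields $x\mapsto\sum_gf_n(x,g)^{1/2}\delta_{(g,0)}$.
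\end{proof}

\begin{lemma}\label{measure}
Suppose $(G,P)$ does not have almost invariant fields. Then there are a finite set $F\subseteq P\setminus\{1\}$, an $\varepsilon>0$, and a finite measure $\sigma$ on $\Omega$ vanishing on the principal ideals, such that every unit field $\eta$ satisfies
\[
\mathcal D(\eta):=\sum_{p\in F}\int\norm{\partial_p\eta}^2\,d\sigma\ge\varepsilon .
\]
\end{lemma}

\begin{proof}
There are $F$ and $\varepsilon$ such that $\sum_{p\in F}\norm{\partial_p\eta}^2$ has maximum at least $\varepsilon$ for every continuous unit field $\eta$. These functions form a convex subset of $C(\Omega,\R)$, because $\K\oplus\K\cong\K$ equivariantly. Separating this set from the open convex set $\{f:\max f<\varepsilon\}$ gives a probability measure $\sigma$ for which the inequality holds for continuous unit fields.

Every unit field is a limit of locally constant unit fields in measure with respect to $\sigma+\sum_{p\in F}p\sigma$. So the inequality holds for all unit fields.

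Finally, we can redefine any unit field on the principal ideals by $\eta(qP\inv)=\delta_{(q,0)}$. This makes $\partial_p\eta$ vanish there and does not change it elsewhere. We may therefore restrict $\sigma$ to the nonprincipal ideals.
\end{proof}

\section{Normality and Uniqueness}

In this section we show that almost invariant fields imply conditions (3) and (5) of Theorem \ref{main}, and that (2) implies (4).

\subsection{Normality of Gauge Coactions}

Let $t$ be a nondegenerate representation of a finitely aligned $P$-graph $\Lambda$ on a Hilbert space $\Hi$. Consider the strongly convergent sums $Q_p=\sum_{d(\alpha)=p}t_\alpha t_\alpha^*$. The defining relations give $Q_1=1$ and
\[
Q_pQ_q=Q_{p\vee q},\qquad Q_qt_\alpha=t_\alpha Q_{p\inv(p\vee q)}\quad\text{when }d(\alpha)=p,
\]
where the right sides are zero if $p\vee q$ does not exist.

By the first identity, every character of $C^*(Q_p:p\in P)$ comes from a point of $\Omega$. So there is a spectral measure $E_t$ on $\Omega$ with $E_t(p\Omega)=Q_p$. We write $E_t(f)$ for the integral of a bounded Borel function $f$. By the second identity and a monotone class argument,
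\begin{equation}\label{covariance}
E_t(f)\,t_\alpha=t_\alpha\,E_t\big(f(d(\alpha)\,\cdot\,)\big).
\end{equation}

The next lemma adapts Exel's argument for the approximation property \cite{Exel}. The approximating coefficients here lie in $C^*(t)''$ and need not lie in $C^*(t)$.

\begin{lemma}\label{absorb}
Suppose there are unit fields $\eta_n$ such that, for each $p\in P$, we have $\partial_p\eta_n\to0$ uniformly on a Borel set carrying $E_t$. Then for all finite sums with $b_j\in C^*(t)'$,
\[
\Big\|\sum_jb_jt_{\alpha_j}t_{\beta_j}^*\Big\|\le
\Big\|\sum_jb_jt_{\alpha_j}t_{\beta_j}^*\otimes\lambda_{d(\alpha_j)d(\beta_j)\inv}\Big\|.
\]
\end{lemma}

\begin{proof}
For a bounded Borel map $\eta:\Omega\to\K$ with coordinates $\eta^i$, define $W_\eta:\Hi\to\Hi\otimes\K$ by $W_\eta\xi=\sum_iE_t(\eta^i)\xi\otimes\delta_i$. Then $W_\eta^*W_\eta=E_t(\norm\eta^2)$, and $W_\eta b=(b\otimes1)W_\eta$ for $b\in C^*(t)'$. If $d(\alpha)=p$, then (\ref{covariance}) gives
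\[
(t_\alpha\otimes\lambda_p)^*W_\eta-W_\eta t_\alpha^*=W_{\lambda_p^*\partial_p\eta}\,t_\alpha^* .
\]
For $\eta=\eta_n$, the right side tends to zero in norm. Hence the compressions of the second sum in the statement by the isometries $W_{\eta_n}$ converge to the first sum.
\end{proof}

\begin{proposition}\label{sufficient}
If $(G,P)$ has almost invariant fields, then conditions (3) and (5) of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
Lemma \ref{absorb} with scalar $b_j$ says that a gauge coaction followed by $\id\otimes\lambda$ is isometric. This proves (3).

Nuclearity passes to quotients, so for (5) we may take $t$ to be universal. Let $\mathcal B_p$ be the closed span of the $t_\alpha t_\beta^*$ with $d(\alpha)=d(\beta)=p$, and let $\mathcal B$ be the closed span of all the $\mathcal B_p$. Each $\mathcal B_p$ is a direct sum of algebras of compact operators. Also $\mathcal B_p\mathcal B_q\subseteq\mathcal B_{p\vee q}$, the product being zero when the join does not exist. So a finite set of degrees that is closed under existing joins spans an iterated extension of nuclear algebras. Thus $\mathcal B$ is nuclear.

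Let $A$ be a $C^*$-algebra, and represent $A\otimes_{\max}C^*(t)$ faithfully and nondegenerately. By universality, $a\otimes t_\alpha\mapsto a\otimes t_\alpha\otimes\lambda_{d(\alpha)}$ defines a $*$-homomorphism, and by Lemma \ref{absorb} it is isometric. Slicing with the trace of $C^*_r(G)$ gives a faithful conditional expectation $\Phi_A$ onto the closure of $A\odot\mathcal B$.

The quotient map onto $A\otimes_{\min}C^*(t)$ intertwines $\Phi_A$ with $\id\otimes\Phi_\C$. It is injective on the range of $\Phi_A$ because $\mathcal B$ is nuclear. Since $\Phi_A$ is faithful, the quotient map is injective.
\end{proof}

\subsection{Adding Sources}

The Toeplitz algebra of a directed graph can be studied by attaching infinitely many sources to each vertex. The next proof does this for $P$-graphs, where one must also supply the factorizations of the new paths.

\begin{proposition}\label{sources}
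Condition (2) of Theorem \ref{main} implies condition (4).
\end{proposition}

\begin{proof}
The case $P=\{1\}$ is trivial. Otherwise fix $z\in P\setminus\{1\}$ and let $D=\{g\in G:g\le z,\ g\not\le1\}$. Given a finitely aligned $\Lambda$, form $\Lambda^+$ by adding vertices $[v,i,g]$, for $v\in\Lambda^0$, $i\in\N$ and $g\in D$, and two kinds of new paths:
\begin{center}
\begin{tabular}{lllll}
path & condition & range & source & degree\\ \hline
$(\alpha,i,g)$ & $\alpha\in\Lambda,\ g\in D,\ d(\alpha)g\in P$ & $r(\alpha)$ & $[s(\alpha),i,g]$ & $d(\alpha)g$\\
$[v,i,g,g']$ & $g\le g'$ in $D$ & $[v,i,g]$ & $[v,i,g']$ & $g\inv g'$
\end{tabular}
\end{center}
Composition is given by
\begin{gather*}
\beta(\alpha,i,g)=(\beta\alpha,i,g),\qquad(\alpha,i,g)[s(\alpha),i,g,g']=(\alpha,i,g'),\\
[v,i,g,g'][v,i,g',g'']=[v,i,g,g''].
\end{gather*}

Paths of the second kind factor uniquely, because $D$ contains everything between two of its elements. For $(\alpha,i,g)$, take $1\le p\le d(\alpha)g$ and put $h=d(\alpha)\inv p\le g$. If $h\le1$, write $\alpha=\beta\tau$ with $d(\beta)=p$; the only factorization at $p$ is then $\beta(\tau,i,g)$. If $h\not\le1$, the only one is $(\alpha,i,h)[s(\alpha),i,h,g]$. So $\Lambda^+$ is a $P$-graph.

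A new path has at most one extension of each degree. If old paths $\beta,\beta'$ lie below $(\alpha,i,g)$, then $d(\beta)\vee d(\beta')\le d(\alpha)$, so the initial segment of that degree is old. Thus $MCE(\beta,\beta')$ is the same in $\Lambda^+$ as in $\Lambda$, and $\Lambda^+$ is finitely aligned.

Let $t$ be a representation of $\Lambda$. Extending it by zero gives a representation $t^+$ of $\Lambda^+$, and we claim that $t^+$ is tight. Let $\alpha\in\Lambda$ and let $E\subseteq\alpha\Lambda^+$ be finite and exhaustive. Choose an index $i$ that does not occur in $E$. The path $(\alpha,i,z)$ is a maximal extension of $\alpha$, so it extends some $\beta\in E$. Then $\beta$ is old, which forces $\beta=\alpha$. The product in the definition of tightness therefore has a zero factor. For new $\alpha$ all its factors vanish.

Now restrict the left-regular representation of $\Lambda^+$ to the span of the paths whose source has the form $[v,i,z]$, and call the result $f$. Every vertex is the range of such a path, so $f$ is $\Lambda^+$-faithful. These paths are maximal, so $f$ is tight. Conjugation by the diagonal unitary $\bigoplus_\beta U_{d(\beta)}$ takes $f_\alpha\otimes1$ to $f_\alpha\otimes U_{d(\alpha)}$, so $f$ has a gauge coaction.

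By (2) and Theorem \ref{known}(2), $f$ covers $t^+$. The restriction of $f$ to $\Lambda$ is a direct sum of copies of the left-regular representation $L$ of $\Lambda$ and a zero representation. Hence $L$ covers $t$.
\end{proof}

\section{Nuclearity from Uniqueness}

In Sections 4.1--4.3 we assume that $(G,P)$ is Nica amenable and does not have almost invariant fields. Our goal is a $P$-graph whose left-regular representation is not universal. The argument has four steps:
\begin{enumerate}
\item We find a reversible random walk on $\Omega$ whose lift to $G$ has a spectral gap.
\item Using Nica amenability, we show that the walk is exponentially unlikely to stay below any fixed element of $P$.
\item We run the walk along $\Tr$ and delete a few edges, so that only bounded subtrees lie below any fixed element.
\item We make these finite subtrees into a $P$-graph. Its left-regular representation sees only the finite trees, while its Koopman representation sees a random tree of average valence at least $3.8$.
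\end{enumerate}

\subsection{A Reversible Random Walk}

Let $\mu$ be a finite measure on $\Omega$. A \emph{kernel} for $\mu$ is a finitely supported family $m=(m_g)_{g\in G}$ of bounded Borel functions $\Omega\to[0,\infty)$ such that $m_g(x)=0$ unless $g\in x$, and
\begin{equation}\label{symmetry}
m_g\mu=g(m_{g\inv}\mu).
\end{equation}
It defines bounded self-adjoint operators on $L^2(\mu)$ and $L^2(\mu;\K)$ by
\[
(mf)(x)=\sum_gm_g(x)f(g\inv x),\qquad(\tilde m\eta)(x)=\sum_gm_g(x)\lambda_g\eta(g\inv x).
\]

\begin{lemma}\label{gap}
There are a finite symmetric set $J\subseteq G$ and a number $\rho<1$ with the following property. For every $\delta>0$ there are a probability measure $\nu$ on $\Omega$, vanishing on the principal ideals, and a kernel $m$ for $\nu$ supported in $J$, such that $m$ is a positive semidefinite operator and
\[
\sum_gm_g\le1,\qquad\sum_g\int m_g\,d\nu\ge1-\delta,\qquad\norm{\tilde m}\le\rho .
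\]
\end{lemma}

\begin{proof}
Take $F$, $\sigma$ and $\mathcal D$ from Lemma \ref{measure}. Put $J=F\cup F\inv\cup\{1\}$ and $\mu=\sum_{p\in F}(\sigma+p\sigma)$. The functions $S_p=d(p\sigma)/d\mu$ and $S_{p\inv}=d\sigma/d\mu$, for $p\in F$, form a kernel with $\sum_gS_g=1$. So $S$ and $\tilde S$ are contractions, and $\mathcal D(\eta)=\langle(1-\tilde S)\eta,\eta\rangle$ on $L^2(\mu;\K)$.

The pairs $(\norm{\eta(\cdot)}^2,\mathcal D(\eta))$ form a convex cone in $L^1(\mu;\R)\oplus\R$. Its closure omits $(1,0)$. Indeed, if $\norm{\eta_n(\cdot)}^2\to1$ in $L^1$, then pointwise normalization changes $\eta_n$ by $o(1)$ in $L^2$, so $\liminf\mathcal D(\eta_n)\ge\varepsilon$. By the Hahn--Banach theorem there are a real $V\in L^\infty(\mu)$ and $c\in\R$ with
\[
\int V\,d\mu>0\qquad\text{and}\qquad\int V\norm\eta^2\,d\mu\le c\,\mathcal D(\eta)\quad\text{for all }\eta .
\]
Testing on a unit field shows that $c>0$, so we may take $c=1$.

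Let $C=\norm V_\infty+1$, and let $T$ be the kernel $S$ with the additional entry $T_1=V+C$. Then $T\ge0$ and $0\le\tilde T\le C+1$, whereas $\langle T1,1\rangle>(C+1)\mu(\Omega)$. After rescaling, we have $\norm T=1$ and $\rho:=\norm{\tilde T}<1$.

Choose a strictly positive unit vector $\xi\in L^2(\mu)$ with $\langle T\xi,\xi\rangle$ close to $1$. Then $T\xi$ is close to $\xi$, so $\zeta=\max(\xi,T\xi)$ has norm close to $1$. Put
\[
\nu=\frac{\zeta^2\mu}{\norm\zeta^2},\qquad m_g(x)=\frac{\xi(x)\,T_g(x)\,\xi(g\inv x)}{\zeta(x)^2}.
\]
This is a kernel for $\nu$. The sum $\sum_gm_g=\xi\,T\xi/\zeta^2$ is at most $1$, and its integral $\langle T\xi,\xi\rangle/\norm\zeta^2$ is close to $1$. Finally, $m$ and $\tilde m$ are unitarily equivalent to $(\xi/\zeta)T(\xi/\zeta)$ and $(\xi/\zeta)\tilde T(\xi/\zeta)$, and $0\le\xi/\zeta\le1$.
\end{proof}

For a word $w=g_1\cdots g_n$ in the alphabet $J$, let $[w]$ be its product in $G$ and let $\bar w$ be the word $g_n\inv\cdots g_1\inv$. Put $m_w(x)=\prod_im_{g_i}([g_1\cdots g_{i-1}]\inv x)$. By (\ref{symmetry}) and induction,
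\begin{equation}\label{reversal}
m_w\nu=[w](m_{\bar w}\nu).
\end{equation}

Fix $N$ so large that $K=\exp(N^{2/3})$ satisfies
\begin{equation}\label{constants}
4|J|N^{-1/3}\le0.01\qquad\text{and}\qquad2K^{1/2}\rho^N\le1/64 .
\end{equation}
Then fix $\nu$ and $m$ as in Lemma \ref{gap}, with $\delta=0.01/N$.

A \emph{step} is a pair $(x,a)\in\Omega\times J^N$ with $m_a(x)>0$. Its \emph{reverse} is $(x',\bar a)$, where $x'=[a]\inv x$. We give the set of steps the measure $m_a(x)\,d\nu(x)$, which is invariant under reversal by (\ref{reversal}).

Let $B\subseteq P$ be a finite set containing $1$, and put $u(x)=\bigvee(x\cap B)\in x$. Let $\hat m_a(x\cap B)$ be the conditional expectation of $m_a$ given $x\cap B$, with $\hat m_a=0$ on subsets of $B$ that have probability zero. Thus $\sum_a\hat m_a\le1$ on all subsets of $B$. Call a step \emph{good} if it satisfies
\begin{equation}\label{good}
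m_{\bar a}(x')\le Km_a(x),\qquad0<m_a(x)\le2\hat m_a(x\cap B),\qquad u(x)\ne1,\qquad[a]\le u(x),
\end{equation}
and its reverse satisfies the same conditions.

\begin{lemma}\label{good mass}
If $B$ is large enough, the good steps have measure at least $0.97$.
\end{lemma}

\begin{proof}
Consider the Markov chain that moves from $x$ to $g\inv x$ with probability $m_g(x)$, and pauses with the remaining probability. Started from $\nu$, it is stationary and reversible. Its transition operator $m'=m+(1-\sum_gm_g)$ is positive semidefinite. The probability of a pause in the first $N$ moves is at most $0.01$.

Let $\ell_i=\log m_g(x)-\log m_{g\inv}(g\inv x)$ if the $i$th move is $(x,g)$, and let $\ell_i=0$ for a pause. Since $y\log^2y\le1$ on $(0,1]$, reversibility gives $\mathbb E\ell_i^2\le4|J|$.

Let $b(x)$ be the expectation of $\ell_i$ given that the move starts at $x$. By reversibility, its expectation given that the move ends at $x$ is $-b(x)$. Hence
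\[
\mathbb E(\ell_i\ell_j)=-\langle(m')^{j-i-1}b,b\rangle\le0\qquad(i<j).
\]
This is the usual computation for Markov type; compare \cite{Ball}. It gives $\mathbb E(\ell_1+\dots+\ell_N)^2\le4|J|N$. By Chebyshev's inequality and (\ref{constants}), the steps with $m_a(x)/m_{\bar a}(x')\notin[K\inv,K]$ have measure at most $0.01$.

As $B$ increases to $P$, almost every step eventually satisfies the other three conditions in (\ref{good}). This follows, respectively, from martingale convergence, from $x$ being nonprincipal, and from $[a]\in x$. The same holds for the reversed steps. So for large $B$ we lose at most another $0.01$.
\end{proof}

Fix such a $B$. For a good step, $u(x)$ and $[a]u(x')$ both belong to $x$ and both lie above $[a]$. We can therefore define its \emph{height}
\[
H(x,a)=u(x)\vee[a]u(x')\in x .
\]
The heights lie in a finite set $R\subseteq P\setminus\{1\}$, and $H(x,a)=[a]H(x',\bar a)$.

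\subsection{Escaping from Principal Ideals}

Fix $k\in P$ and $n\ge1$. For $\omega=a_1\cdots a_n$ with $a_i\in J^N$, write $g_i=[a_1\cdots a_i]$ and $x_i=g_i\inv x$. Let $A_\omega$ be the set of $x\in k\Omega$ such that, for $1\le i\le n$, the pair $(x_{i-1},a_i)$ is a good step and $g_{i-1}H(x_{i-1},a_i)\le k$.

\begin{lemma}\label{escape}
$\displaystyle\sum_\omega\int_{A_\omega}m_\omega\,d\nu\le8^{-n}$.
\end{lemma}

\begin{proof}
If $A_\omega$ is nonempty then $[\omega]\le k$, so only such words contribute.

We first show that on $A_\omega$ the transition probabilities are controlled by $k$ alone. Let $x\in A_\omega$ and $q\in B$. If $q\in x_{i-1}$, then $g_{i-1}q\le g_{i-1}u(x_{i-1})\le k$. Conversely, if $g_{i-1}q\le k$, then $q\in x_{i-1}$ because $k\in x$. So $x_{i-1}\cap B=\{q\in B:g_{i-1}q\le k\}$. Put
\[
b_\omega=\prod_{i=1}^n\hat m_{a_i}\big(\{q\in B:g_{i-1}q\le k\}\big).
\]
Then $m_\omega\le2^nb_\omega$ on $A_\omega$. Summing over $a_n,\dots,a_1$ in turn gives $\sum_\omega b_\omega\le1$.

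Next, $m_{\bar\omega}(x_n)=\prod_im_{\bar a_i}(x_i)\le K^nm_\omega(x)$ on $A_\omega$. By (\ref{reversal}), $\nu\le K^n[\omega]\nu$ on this set. Hence $\nu(A_\omega)\le K^{n/2}\phi_\omega$, where
\[
\phi_\omega=\int_{k\Omega}\sqrt{d\nu\;d([\omega]\nu)}
=\big\langle\kappa_{[\omega]\inv k}^*\sqrt\nu,\ \kappa_k^*\sqrt\nu\big\rangle
\]
and $\kappa$ is the Koopman representation of $P$.

Put $c_\omega=\int m_\omega\,d\nu$. By Nica amenability, $L$ covers $\kappa$, and $L_p$ is a restriction of $\lambda_p$. Therefore
\[
\sum_{[\omega]\le k}c_\omega\phi_\omega
\le\Big\|\sum_{[\omega]\le k}c_\omega L_{[\omega]\inv k}\Big\|
\le\Big\|\sum_\omega c_\omega\lambda_{[\omega]}\Big\|\le\rho^{Nn}.
\]
The second inequality uses $c_\omega\ge0$. The third holds because $\sum_\omega c_\omega\lambda_{[\omega]}$ is the compression of $\tilde m^{Nn}$ to the constant fields.

Now $\int_{A_\omega}m_\omega\,d\nu$ is at most $c_\omega$, and also at most $(2K^{1/2})^nb_\omega\phi_\omega$. So it is at most their geometric mean. By the Cauchy--Schwarz inequality, the sum in the statement is at most $(2K^{1/2}\rho^N)^{n/2}$. Now apply (\ref{constants}).
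\end{proof}

Choose positive integers $n_k$, for $k\in P$, with $\sum_k2^{-n_k}\le0.01$. We now form a Markov chain indexed by $\Tr$, in the sense of \cite{BP}.

Choose $x$ with law $\nu$ and set $h(o)=1$. Suppose $h(y)$ has been defined, and put $x_y=h(y)\inv x$. Independently for each edge from $y$ to a vertex $y'$ farther from $o$, do the following. With probability $m_a(x_y)$, label the edge $a$, label its reverse $\bar a$, and set $h(y')=h(y)[a]$. With the remaining probability, leave the edge blank and set $h(y')=h(y)$.

By (\ref{reversal}), the joint law of the $x_y$ and the labels does not change when the root is moved across an edge. So this law is $\Gamma$-invariant.

An edge $e$ leaving $y$ with label $a$ is \emph{good} if $(x_y,a)$ is a good step. In that case put $h(e)=h(y)H(x_y,a)\in x$. Neither definition depends on the orientation of $e$.

Call $y$ \emph{trapped} if, for some $k\in x_y\cap P$, there is a geodesic of length $n_k$ from $y$ all of whose edges $e$ are good and satisfy $h(e)\le h(y)k$. By Lemma \ref{escape}, this has probability at most $\sum_k4^{n_k}8^{-n_k}\le0.01$. Call an edge \emph{open} if it is good and neither endpoint is trapped. By Lemma \ref{good mass},
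\begin{equation}\label{open}
\text{each edge is open with probability at least }0.95 .
\end{equation}

\subsection{A $P$-graph of Finite Trees}

\begin{definition}
A \emph{pattern} is a triple $(k,C,h)$, where $k\in G$, $C$ is a finite nonempty subtree of $\Tr$, and $h$ maps the vertices and edges of $C$ into $kP\inv$, such that:
\begin{enumerate}
\item[(i)] $h(y)\inv h(e)\in R$ whenever $y$ is an endpoint of $e$.
\item[(ii)] If $p\in P$ and $h(y)p\le k$, then every vertex of the component of $y$ in the forest $\{h\le h(y)p\}$ is at distance less than $n_p$ from $y$.
\end{enumerate}
We write $(k,C,h)\le(k',C',h')$ if $k\le k'$, $C$ is a component of the forest $\{h'\le k\}$, and $h=h'|_C$.
\end{definition}

This is a partial order. The group $G\times\Gamma$ acts on it, with $G$ translating $k$ and the values of $h$, and $\Gamma$ translating $C$. The action is free because $\Gamma$ is torsion-free. Let $\Lambda$ be the quotient category of Remark \ref{quotient}, and give the orbit of $(k,C,h)\le(k',C',h')$ the degree $k\inv k'$.

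\begin{lemma}\label{rowfinite}
$\Lambda$ is a $P$-graph with only finitely many paths of any given range and degree. In particular, it is finitely aligned.
\end{lemma}

\begin{proof}
Suppose $(k,C,h)\le(k',C',h')$ and $k\le k''\le k'$. Exactly one pattern with first entry $k''$ lies between these two: its tree is the component of $\{h'\le k''\}$ containing $C$. This is unique factorization.

Now fix $(k,C,h)$, a vertex $y\in C$, and $k'\ge k$. By (ii), the tree $C'$ of any pattern $(k',C',h')$ above $(k,C,h)$ lies within distance $n_{h(y)\inv k'}$ of $y$. By (i), each such $C'$ admits only finitely many $h'$.
\end{proof}

\begin{proposition}\label{necessary}
The left-regular representation of $\Lambda$ does not cover its Koopman representation.
\end{proposition}

\begin{proof}
Call a pattern \emph{rooted} if $o\in C$ and $h(o)=1$. Since $1\notin R$, these are exactly the patterns above $(1,\{o\},o\mapsto1)$. We identify them with the paths whose range is the orbit of that pattern.

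Let $c\in\Sigma$. If a rooted pattern $\pi$ contains the edge $e_c$, let $\pi^c$ be its translate by $(h(c)\inv,c\inv)$. This is the same pattern with the root moved to $c$. Let $E_c$ be the set of rooted patterns that contain $e_c$ and have $k=h(e_c)$. It is finite by (i) and Lemma \ref{rowfinite}. For a representation $t$, put
\[
\Delta(t)=\sum_{c\in\Sigma}\ \sum_{\alpha\in E_c}t_{\alpha^c}t_\alpha^* .
\]

A rooted pattern $\pi$ extends a member $\alpha$ of $E_c$ exactly when it contains $e_c$, and then $\alpha$ is unique. If $\pi=\alpha\beta$ as paths, then $\pi^c=\alpha^c\beta$. By freeness, the rooted translates of a pattern correspond bijectively to the vertices of its tree. So $\Delta(L)$ is a direct sum of zero and adjacency operators of finite subtrees of $\Tr$. Hence $\norm{\Delta(L)}\le2\sqrt3$.

Now return to the random labelling. For $k\in x\cap P$, let $C_k$ be the component of $o$ in the graph of open edges $e$ with $h(e)\le k$. If $y\in C_k$ and $h(y)p\le k$, then $p\in x_y$. Endpoints of open edges are not trapped, so condition (ii) holds. Taking $y=o$ and $p=k$ shows that $C_k$ is finite. Thus
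\[
\xi=\{(k,C_k,h|_{C_k}):k\in x\cap P\}
\]
is a random filter of $\Lambda$. Let $\theta$ be its law.

The filter $\xi$ meets $E_c$ exactly when $e_c$ is open. It contains $\alpha\in E_c$ exactly when the filter built with the root at $c$ contains $\alpha^c$. In that case the second filter is obtained from $\xi$ by replacing the prefix $\alpha$ with $\alpha^c$. By $\Gamma$-invariance, this replacement carries $\theta|_{Z(\alpha)}$ to $\theta|_{Z(\alpha^c)}$. Therefore $\langle\kappa_{\alpha^c}\kappa_\alpha^*\sqrt\theta,\sqrt\theta\rangle=\theta(Z(\alpha))$, and (\ref{open}) gives
\[
\norm{\Delta(\kappa)}\ge\sum_{c\in\Sigma}\mathbb P(e_c\text{ is open})\ge3.8>\norm{\Delta(L)} .\qedhere
\]
\end{proof}

\subsection{The Gauge-Invariant Uniqueness Theorem}

We now drop the standing assumptions of Sections 4.1--4.3.

\maintheorem

\begin{proof}
By Lemma \ref{nuclear fields} and Proposition \ref{sufficient}, (1) implies (3). Theorem \ref{known} shows that (3) implies (2), and Proposition \ref{sources} shows that (2) implies (4).

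Assume (4). Taking $\Lambda=P$ shows that $(G,P)$ is Nica amenable. If it did not have almost invariant fields, Proposition \ref{necessary} would contradict (4). So it has them, and (5) follows from Proposition \ref{sufficient}. Finally, (1) is a special case of (5).
\end{proof}

By Theorem \ref{known}, the representation in (2) is universal among tight representations and co-universal among $\Lambda$-faithful representations with a gauge coaction.

\subsection{Comparison with Reductions}

A \emph{reduction} of ordered groups $\varphi:(G,P)\to(H,Q)$ is a homomorphism with $\varphi(P)\subseteq Q$ that restricts to a bijection of order intervals $[1,p]\to[1,\varphi(p)]$ for every $p\in P$ \cite{Hub}.

\begin{corollary}\label{reductions}
If $(G,P)$ has a reduction to an amenable group, then all the conditions of Theorem \ref{main} hold. In particular, every gauge coaction is normal.
\end{corollary}

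\begin{proof}
We may assume $H=\varphi(G)$, so that $H$ is countable. Using an enumeration of $H$, choose in a Borel way an increasing cofinal sequence $(c_n(Y))$ in each nonempty directed set $Y\subseteq H$.

Let $x\in\Omega$ and $h\in H$. For large $n$, the element $h\inv c_n(h\varphi(x))$ is positive and lies below an element of $\varphi(x\cap P)$. Since $\varphi$ is a reduction and $x$ is directed, it equals $\varphi(k_n(x,h))$ for a unique $k_n(x,h)\in x\cap P$. Put $k_n(x,h)=1$ for smaller $n$. By uniqueness, for each $p\in P$,
\[
k_n(px,h)=p\,k_n(x,h\varphi(p))\qquad\text{for large }n .
\]

Let $\Psi\subseteq H$ be finite and nonempty. Let $\eta_n(x)\in\ell^2(G)\subseteq\K$ be the square root of the distribution of $k_n(x,h)$ for $h$ uniform in $\Psi$. Then for every $x$,
\[
\limsup_n\norm{\partial_p\eta_n(x)}^2\le|\Psi\varphi(p)\,\triangle\,\Psi|/|\Psi| .
\]
Taking $\Psi$ to be a F\o lner set and using dominated convergence rules out the conclusion of Lemma \ref{measure}. So $(G,P)$ has almost invariant fields, and Proposition \ref{sufficient} applies.
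\end{proof}

Normality was proved for strong reductions in \cite[Lemma 4.34]{Hub} and conjectured for all reductions in \cite[Conjecture 4.42]{Hub}. Countability of $G$ is no restriction here. Given $\Lambda$, one can replace $G$ by a countable subgroup $G'\supseteq d(\Lambda)$ that is closed under joins of positive elements, and under lifting elements of $\varphi(G')\cap[1,\varphi(p)]$ to $[1,p]$ for $p\in P\cap G'$.

\begin{example}\label{strict}
Let $G=\Z^{(\Gamma)}\rtimes\Gamma$ and $P=\N^{(\Gamma)}\rtimes\Gamma^+$, where $\Gamma^+$ is the free monoid on the two generators. Dor-On and Li \cite{DL} showed that $(G,P)$ is WQLO with nuclear semigroup algebra. So gauge-invariant uniqueness holds for all finitely aligned $P$-graphs.

Any reduction is injective on the directed set $\N^{(\Gamma)}$, and hence on $\Z^{(\Gamma)}$. Its kernel therefore centralizes $\Z^{(\Gamma)}$ and meets it trivially. Since $\Z^{(\Gamma)}$ is its own centralizer, the kernel is trivial. As $G$ is not amenable, there is no reduction to an amenable group.
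\end{example}

\section{Nica Amenability Does Not Suffice}

In this section we prove Theorem \ref{second}. As in Willett's example \cite{Willett}, the idea is to make finite pieces approximate every representation of a nonamenable limit. Our finite pieces must also lie in a single group, in the manner of the graphical small cancellation constructions of Gromov and Osajda \cite{Osajda}.

\subsection{Finite Models}

Let $A=\{1,2\}\times\{1,\dots,8\}$, and let $\F$ be the free group on $A$. An \emph{$A$-graph} is a directed graph with edges labelled by $A$, in which at most one edge of each label enters, and at most one leaves, each vertex. We write $y\cdot w$ for the end of the path that reads a word $w$ in $A^{\pm1}$ from $y$, when this path exists.

Given operators $(S_a)_{a\in A}$, put $S_{a\inv}=S_a^*$ and define $S_w$ multiplicatively. An $A$-graph $X$ gives operators on $\ell^2(X)$ by $(S^X_a\xi)(y)=\xi(y\cdot a)$, interpreted as zero when $y\cdot a$ is undefined.

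\begin{definition}
Let $\W$ be a set of nonempty reduced words. A \emph{$\W$-graph} is an $A$-graph of valence at most four in which no word of $\W$ can be read. A \emph{$\W$-family} is a family $(S_a)$ such that:
\begin{itemize}
\item the $S_w$ are partial isometries with commuting range projections;
\item $S_w=0$ for $w\in\W$;
\item the product of the projections $S_bS_b^*$ over any five distinct letters $b\in A^{\pm1}$ is zero.
\end{itemize}
\end{definition}

The next lemma is a relative of the theorem of Lubotzky and Shalom that representations of a free group can be approximated through finite quotients \cite{LS}.

\begin{lemma}\label{models}
Let $\W$ be finite, let $S$ be a $\W$-family, and let $f$ be a noncommutative $*$-polynomial. Then $\norm{f(S)}\le\sup_X\norm{f(S^X)}$, where $X$ ranges over finite $\W$-graphs.
\end{lemma}

\begin{proof}
We may assume that $S$ acts on a separable space. The joint spectrum of the projections $S_wS_w^*$, $w\in\F$, lies in the space $Z$ of those subtrees of the Cayley tree of $\F$ that contain $1$ and are $\W$-graphs. After infinite amplification, disintegration over $Z$ puts $S$ in the form
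\[
(S_a\xi)(z)=\mathbf 1_{\{a\in z\}}\,j_a(z)^{1/2}\,V_a(z)\,\xi(a\inv z)\qquad\text{on }L^2(Z,\mu;\ell^2).
\]
Here $\mu$ is quasi-invariant, $j_a$ is the Radon--Nikodym derivative, and $V_a(z)$ is unitary.

We make two standard extensions. First, identify $\ell^2$ with the linear functions in $L^2$ of the Gaussian measure on $\C^\N$. Each $V_a(z)$ is induced by a measure-preserving transformation of $\C^\N$, depending measurably on $z$. So $S$ is a direct summand of the family of weighted composition operators of some nonsingular partial bijections of $Z\times\C^\N$.

Second, take the Maharam extension to $Z\times\C^\N\times\R$, which preserves a $\sigma$-finite measure. Up to unitary equivalence, this twists the operators by translation by $\log j_a$ on $L^2(\R)$. Tensoring vectors with normalized indicators of long intervals shows that the norm of $f$ does not decrease.

We may thus assume that $(S_a\xi)(y)=\xi(y\cdot a)$ for measure-preserving partial bijections of a $\sigma$-finite space $(Y,\mu)$ whose orbit graphs are $\W$-graphs. Let $\xi\in L^2(Y)$ be simple. Let $l\ge1$ bound the degree of $f$ and the lengths of the words in $\W$. Restricting to the $l$-neighbourhood of the support of $\xi$ does not change $f(S)\xi$, so we may assume that $\mu$ is finite.

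The \emph{type} of $y$ is the list of words $w$ of length at most $l$ readable from $y$, together with the values $\xi(y\cdot w)$. There are finitely many types. Let $Y_\tau$ be the set of points of type $\tau$. For large $n$, take $\lfloor n\mu(Y_\tau)\rfloor$ vertices of each type $\tau$. For all $a,\tau,\tau'$, draw
\[
\big\lfloor n\,\mu\{y\in Y_\tau:y\cdot a\in Y_{\tau'}\}\big\rfloor
\]
edges labelled $a$ from type $\tau$ to type $\tau'$. Since $\mu$ is preserved, there are enough vertices to make the result an $A$-graph $X$. Let $\xi_n$ assign to each vertex the value that its type lists for the empty word.

By induction on length, a word of length at most $l$ that is readable from a vertex is listed in its type, and leads to a vertex with the listed value. Hence $X$ is a $\W$-graph. Only $O(1)$ vertices lack a listed edge, so from all but $O(1)$ vertices every listed word is readable. Therefore
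\[
\norm{\xi_n}^2=n\norm\xi^2+O(1),\qquad\norm{f(S^X)\xi_n}^2=n\norm{f(S)\xi}^2+O(1).
\]
Let $n\to\infty$.
\end{proof}

Enumerate the $*$-polynomials with coefficients in $\mathbb Q(i)$ as $f_1,f_2,\dots$, and put $\W_1=\emptyset$. Given a finite set $\W_n$, Lemma \ref{models} provides a finite $\W_n$-graph $X_n$, not necessarily connected, such that
\[
\norm{f_j(S^{X_n})}\ge\norm{f_j(S)}-1/n\qquad\text{for all }j\le n\text{ and all }\W_n\text{-families }S .
\]
We also include, as components of $X_n$, all $\W_n$-graphs that are trees with at most $n$ edges.

Let $|X_n|$ be the number of vertices of $X_n$. Choose $l_n>l_{n-1}$, where $l_0=0$, such that
\begin{equation}\label{lengths}
|X_n|\,2^{-l_n}\le2^{-n}/100 .
\end{equation}
Form $\W_{n+1}$ by adding to $\W_n$ all reduced words of length $l_n$ that are readable in $X_n$. Finally, put $\W=\bigcup_n\W_n$. By construction, a reduced word readable in both $X_n$ and $X_m$, with $m\ne n$, has length less than $l_n$.

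\subsection{Placing the Models in a Group}

A graph $X_n$ may overlap itself along arbitrarily long paths, so the usual small cancellation conditions need not hold. We use instead a theorem of Auinger, Bitterlich and Otto. The following is the case of cycle graphs in \cite[Theorem 4.1]{ABO}.

\begin{theorem}\label{ash}
Let $M$ be a finite $A$-generated inverse monoid. There is a finite $A$-generated group $H$ with the following property. If $j\le5$ and $v_1,\dots,v_j$ are words in $A^{\pm1}$ whose product is trivial in $H$, then there are words $u_1,\dots,u_j$ whose product is trivial in $\F$, such that each $u_i$ has the same value as $v_i$ both in $M$ and in $H$.
\end{theorem}

\begin{lemma}\label{group}
There is a torsion-free quotient $G_0$ of $\F$ such that, for every $n$:
\begin{enumerate}
\item the fundamental group of each component of $X_n$ has amenable image in $G_0$;
\item every path in $X_n$ whose label is trivial in $G_0$ is closed.
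\end{enumerate}
\end{lemma}

\begin{proof}
Take the disjoint union of $X_n$ and the ball of radius $l_n$ in the Cayley tree of $\F$. Let $M_n$ be the inverse monoid of its partial bijections $y\mapsto y\cdot w$, and let $H_n$ be given by Theorem \ref{ash}. The case $j=1$ shows that a path in $X_n$ whose label is trivial in $H_n$ is closed. Let $\mathcal N$ be the normal subgroup of $\F$ generated by the labels of these paths, for all $n$.

We claim that if the label of a path in $X_n$ lies in $\mathcal N$, then it is trivial in $H_n$.

By a \emph{picture} we mean a finite graph embedded in the sphere with the following data. Each oriented edge has a label in $\F$, and reversing the edge inverts the label. Each vertex has an index $n$ and a marked corner, and its outgoing labels, read clockwise from that corner, label consecutive paths in $X_n$. Their product is trivial in $H_n$ at every vertex except one vertex $y_0$, where it is nontrivial. At vertices other than $y_0$ the path is closed, so the marked corner can be moved freely.

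If the claim fails, the dual of a van Kampen diagram is a picture. Choose a picture with the fewest vertices, and then the fewest edges. It is connected and has an edge. Call the face at the marked corner of $y_0$ the \emph{outer} face. Every other face has degree at least three. Otherwise we could delete the loop bounding it, or merge the two edges bounding it and multiply their labels.

If the picture has no loops, let $D$ be the whole picture and let $y_1=y_0$. Otherwise take an innermost loop, as seen from the outer face. Let $y_1$ be its base and let $D$ be the part of the picture in the closed disc it bounds. In both cases $D$ is connected, all its faces but one have degree at least three, and its vertices other than $y_1$ carry no loops and differ from $y_0$. Euler's formula for $D$ reads
\[
\sum_{\text{vertices}}(6-\deg)+2\sum_{\text{faces}}(3-\deg)=12 .
\]
The vertex $y_1$ contributes at most $5$, and the exceptional face at most $4$. So some vertex $y\ne y_1$ of $D$ has degree $j\le5$.

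Let $n$ be the index of $y$. Replace its outgoing labels $v_i$ by the $u_i$ from Theorem \ref{ash}. If the $i$th edge leads to a vertex of another index, then $v_i$ has length less than $l_n$, and equality in $M_n$ forces $u_i=v_i$ in $\F$. If it leads to a vertex of index $n$, the replacement changes neither the endpoints of the corresponding path in $X_n$ nor its value in $H_n$. So we still have a picture, and now $u_1\cdots u_j=1$ in $\F$.

Split the edges at $y$ into parallel edges labelled by single letters. Delete $y$, and join the loose ends by disjoint arcs following the free cancellation. The result is a picture with fewer vertices. This contradiction proves the claim.

Put $G_0=\F/[\mathcal N,\mathcal N]$. The claim gives (2). Each fundamental group in (1) has finite image in $\F/\mathcal N$, and so has virtually abelian image in $G_0$.

That $G_0$ is torsion-free is a classical fact. If $w$ has finite order in $G_0$, consider the free group $F'=\langle w,\mathcal N\rangle$. Its abelianization is torsion-free, so $w\in[F',F']\subseteq\mathcal N$. The abelianization of $\mathcal N$ is also torsion-free, so $w\in[\mathcal N,\mathcal N]$.
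\end{proof}

For each component of $X_n$, take the cover corresponding to the kernel of the map from its fundamental group to $G_0$. By Lemma \ref{group}, this cover has an amenable deck group and embeds in the Cayley graph of $G_0$.

We can lift vectors to these covers and cut them off along F\o lner sets. This gives finitely many finite connected subgraphs of the covers whose disjoint union $Y_n$ satisfies $\norm{f_j(S^{Y_n})}\ge\norm{f_j(S^{X_n})}-1/n$ for $j\le n$. We include all the tree components of $X_n$ in $Y_n$. Each $Y_n$ is a $\W_n$-graph, and
\begin{equation}\label{dominate}
\norm{f(S)}\le\sup_n\norm{f(S^{Y_n})}\qquad\text{for every $*$-polynomial $f$ and every $\W$-family $S$.}
\end{equation}

\subsection{The Ordered Group}

Let $\mathcal E$ consist of all $G_0$-translates of nonempty connected subgraphs of components of the $Y_n$, ordered by inclusion. The action of $G_0$ on $\mathcal E$ is free because $G_0$ is torsion-free. Let $\mathcal C$ be the quotient category, and write $(C\subseteq C')$ for its morphisms. Our positive cone will be the universal monoid of $\mathcal C$; compare \cite{Wehrung}.

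Choose a representative $C_v$ of each object $v$. Let $G$ be the free product of $G_0$ and the free group on the set of objects. The assignment
\[
(C_v\subseteq gC_{v'})\longmapsto v\inv gv'
\]
is a functor from $\mathcal C$ to $G$. Let $P$ be the monoid generated by its image.

\begin{lemma}
$(G,P)$ is a countable WQLO group.
\end{lemma}

\begin{proof}
Each element of $P$ is a product $\alpha_1\cdots\alpha_n$ of nonidentity morphisms with $s(\alpha_i)\ne r(\alpha_{i+1})$. A nonidentity morphism has distinct range and source, so no letters cancel in such a product. This normal form is therefore unique, and $P\cap P\inv=\{1\}$.

The nontrivial elements of $P$ below $\alpha_1\cdots\alpha_n$ are the products $\alpha_1\cdots\alpha_{i-1}\beta$, where $\beta$ is a nonidentity initial segment of $\alpha_i$. So two incomparable elements with a common upper bound have normal forms $p\,(C\subseteq C_1)$ and $p\,(C\subseteq C_2)$, with $C_1\cup C_2\in\mathcal E$. Their join is $p\,(C\subseteq C_1\cup C_2)$.
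\end{proof}

Let $P_0\subseteq P$ consist of the morphisms $(\{y\}\subseteq C)$, including the identity $1$ of the one-vertex graph. Call $p,q\in P$ \emph{matched} if they lie in $P_0$ and have the same source. For $a\in A$, let $p_a$ and $q_a$ be the inclusions of the initial and terminal vertex into a single edge labelled $a$.

\begin{proposition}\label{nica}
$(G,P)$ is Nica amenable.
\end{proposition}

\begin{proof}
Let $t$ be a unital representation of $P$ on $\Hi$, and let $\Omega_\infty$ be the set of nonprincipal $x\in\Omega$ with $x\cap P\subseteq P_0$. Such an $x$ is generated by the morphisms $(\{1\}\subseteq C)$, where $C$ runs through the finite connected subgraphs containing $1$ of an infinite graph $C_x$. Each such $C$ lies in arbitrarily large members of $\mathcal E$, so it embeds in $Y_n$ for arbitrarily large $n$. Hence $C_x$ is a $\W$-graph.

Consider a nonprincipal $x\in\Omega$. If the normal forms in $x\cap P$ have bounded length, then $x=pq\inv x'$ for some $p\in P$, $x'\in\Omega_\infty$ and $q\in x'\cap P$. Otherwise $x$ is generated by the prefixes of an infinite normal form $\alpha_1\alpha_2\cdots$. By (\ref{covariance}), $t$ splits into a summand whose spectral measure is carried by $\Omega\cap G\Omega_\infty$ and one whose spectral measure is carried by the complement. We show that $L$ covers each summand.

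\emph{The complement.} Define $\eta_n(pP\inv)=\delta_p$ on principal ideals, and $\eta_n(x)=n^{-1/2}\sum_{i=1}^n\delta_{\alpha_1\cdots\alpha_i}$ on infinite normal forms. Then $\partial_p\eta_n\to0$ uniformly on these ideals. By Lemma \ref{absorb}, the summand is covered by the representation $p\mapsto t_p\otimes\lambda_p$.

That representation is in turn covered by $L$. Indeed, its $C^*$-algebra has a faithful conditional expectation that kills the terms with $p\ne q$. On the spanning elements, this expectation is given by the diagonal expectation $C^*_\lambda(P)\to C(\Omega)$ followed by $E_t$. So any element of the universal algebra that vanishes under $L$ also vanishes under $t\otimes\lambda$.

\emph{The translates of $\Omega_\infty$.} This summand is generated by $\Hi_\infty=E_t(\Omega_\infty)\Hi$. It is therefore enough to show that the state given by a unit vector $\xi\in\Hi_\infty$ factors through $C^*_\lambda(P)$.

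Put $S_a=t_{p_a}t_{q_a}^*$. Suppose a word $w$ traces a subgraph $C$ of the Cayley graph of $G_0$, from $y$ to $y'$. By induction on length, $S_w=0$ if $C\notin\mathcal E$. Otherwise $S_w=t_pt_q^*$, with $p=(\{y\}\subseteq C)$ and $q=(\{y'\}\subseteq C)$. Every matched pair arises in this way. The subspace $\Hi_\infty$ reduces the $S_a$, and their restrictions form a $\W$-family because each $C_x$ is a $\W$-graph.

The vector $t_p^*\xi$ vanishes unless $p\in P_0$. For $p\in P_0$, it is carried by nonprincipal ideals whose nontrivial positive elements are morphisms with range $s(p)$. So $\langle t_pt_q^*\xi,\xi\rangle=0$ unless $p$ and $q$ are matched.

For a component $Y$ of some $Y_n$, embed $\ell^2(Y)$ in $\ell^2(P)$ by $y\mapsto(\{y\}\subseteq Y)$. The compression of $L_pL_q^*$ to $\ell^2(Y)$ vanishes unless $p$ and $q$ are matched. If they are matched and arise from the word $w$, the compression is $S^Y_w$.

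Given a finite sum $\sum c_{p,q}t_pt_q^*$, write its matched part as $f(S)$ by choosing such a word for each matched pair. By (\ref{dominate}),
\[
\Big|\sum c_{p,q}\langle t_pt_q^*\xi,\xi\rangle\Big|\le\norm{f(S)|_{\Hi_\infty}}\le\sup_n\norm{f(S^{Y_n})}\le\Big\|\sum c_{p,q}L_pL_q^*\Big\| .\qedhere
\]
\end{proof}

\secondtheorem

\begin{proof}
By Proposition \ref{nica}, Lemma \ref{nuclear fields} and Theorem \ref{main}, it remains to show that $(G,P)$ does not have almost invariant fields.

Give each edge of $\Tr$ in the direction of the $i$th generator the label $(i,j)$, with the $j$ independent and uniform in $\{1,\dots,8\}$. A given reduced word of length $l$ is readable from $o$ with probability at most $8^{-l}$. At most $|X_n|4^{l_n}$ words of length $l_n$ are readable in $X_n$. By (\ref{lengths}), the probability that some word of $\W$ is readable from $o$ is at most $0.01$.

Delete all edges at vertices from which a word of $\W$ is readable. Each edge survives with probability at least $0.98$, and the remaining components are $\W$-graphs. Their finite subtrees occur among the components of the $Y_n$. So each component embeds in the Cayley graph of $G_0$, and each vertex $y$ determines an ideal $x_y\in\Omega$, generated by the inclusions of $\{y\}$ into the finite subtrees of its component.

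If a surviving edge labelled $a$ goes from $y$ to $y'$, then $x_y=p_az$ and $x_{y'}=q_az$ for some $z\in\Omega$. Moreover $p_aq_a\inv=v_0\inv av_0$, where $v_0$ is the object with representative $\{1\}$.

Let $\Xi$ be the probability space of labellings. Join $(\omega,g)\in\Xi\times G$ to $(c\inv\omega,\ v_0\inv b\inv v_0\,g)$ whenever the edge $e_c$ survives in $\omega$ and reads $b\in A^{\pm1}$. This graph preserves the product of the probability measure and counting measure. Its components are trees of valence at most four, and the $G$-coordinate is injective on each of them.

An enumeration of $G$ therefore selects one point of each component measurably. So the adjacency operator $\Delta$ on $L^2(\Xi;\K)$ is a direct integral of adjacency operators of subtrees of $\Tr$, and $\norm\Delta\le2\sqrt3$.

If $\eta_n$ were almost invariant fields, the unit vectors $\xi_n(\omega)=\eta_n(x_o)$ would satisfy $\liminf\langle\Delta\xi_n,\xi_n\rangle\ge4\cdot0.98>2\sqrt3$. This is a contradiction.
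\end{proof}

By \cite{BFS}, the group $G$ in Theorem \ref{second} is not exact. We have shown only that its order is a weak quasi-lattice order, so we leave open the original setting of \cite{LR}.

\begin{question}
Is there a Nica amenable quasi-lattice ordered group whose semigroup $C^*$-algebra is not nuclear?
\end{question}

\end{document}
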